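\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\RL}{R^\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\widehat{\varepsilon}}
\newcommand{\heta}{\widehat{\eta}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A short proof of biadjointness]
{A short proof of biadjointness for cyclotomic Khovanov-Lauda-Rouquier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kashiwara's theorem on the second adjunction
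between restriction and induction for cyclotomic
Khovanov-Lauda-Rouquier algebras. The theorem is reduced to three
identities of Laurent series. They hold for every weight, and each
follows in a few lines from the nil Hecke relations.
\end{abstract}

\maketitle

\section{Introduction}

In his solution of the Lascoux-Leclerc-Thibon conjecture, Ariki
(\cite{A}) realized the integrable highest weight modules of affine
type $A$ by induction and restriction for cyclotomic Hecke algebras.
For a general symmetrizable Cartan datum, these algebras are replaced
by the cyclotomic quotients $\RL(\beta)$ of the algebras of
Khovanov-Lauda and Rouquier (\cite{KL09,KL11,R08}). Kang and Kashiwara
(\cite{KK}) showed that the restriction and induction functors
$\E=\E_i^\Lambda$ and $\F=\F_i^\Lambda$ then categorify the module with
highest weight $\Lambda$. In particular, they proved that an explicit
morphism $\rho$, which lifts the commutation relation between $e_i$ and
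$f_i$, is invertible.

By construction, $\F$ is left adjoint to $\E$. From the inverse of
$\rho$ one obtains two morphisms
\[
\heta\colon\id\to\F\E,\qquad \heps\colon\E\F\to\id,
\]
proposed in \cite{R08} (see also \cite{L,KL10}) as the unit and counit
of an adjunction in the other direction. Kashiwara
(\cite[Theorem~3.5]{Kas}) proved that they do form an adjunction. Our
purpose is to give a simpler proof of this theorem, in the same
generality. The only result we quote is the invertibility of $\rho$,
without which $\heta$ and $\heps$ are not defined.

\medskip
The morphisms $\heta$ and $\heps$ are defined by cases, according to the
sign of $\ell=\langle h_i,\Lambda-\beta\rangle$. We first restate the
definitions without cases, in terms of Laurent series in $u^{-1}$
(Lemma~\ref{lem:series}). In this form, the unit for $\RL(\beta)$ comes
with a series $G=u^{\ell}+\cdots$. We then use the unit for $\RL(\beta)$
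to write down an element $w$, and we divide $G$ by $u-x_{n+1}$, where
$n$ is the height of $\beta$. Dividing once shows that $\heps$ sends $w$
to the idempotent $e(\beta,i)$. Dividing twice shows that $\heta$ sends
$e(\beta,i)$ to $w$. This proves the first triangle identity, and the
second is its mirror image.

\medskip
Let us compare this with earlier work. The proof in \cite{Kas} treats
the cases $\ell\ge2$, $\ell=1$ and $\ell\le0$ separately. It rests on a
filtration of a partially cyclotomic bimodule and on computations with
intertwiners along all the strands. Biadjointness is also obtained, in
other settings, by Rouquier (\cite{R08}), Cautis-Lauda (\cite{CL}) and
Webster (\cite{Web}).

The closest work is that of Brundan (\cite{Br}; see also
\cite[Proposition~6.2]{BE}). In the course of identifying the
$2$-categories of Rouquier and of Khovanov-Lauda, he showed that the
triangle identities follow formally from the invertibility of $\rho$.
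His proof introduces a leftward crossing and negatively dotted bubbles,
and establishes the infinite Grassmannian relation, a formula for
$\rho^{-1}$ and the pitchfork relations. It then proceeds by cases on
the weight. Our proof is formal in the same sense, and like his it
identifies an element by applying $\rho$ and the braid relation.
However, it needs none of these auxiliary morphisms and relations, and
it consists of a single computation for all weights.

We borrow the use of generating functions in $u$ from
Brundan-Savage-Webster (\cite{BSW}). In diagrammatic terms $G$ is a
generating function of bubbles, and its division by $(u-x_{n+1})^2$ is
the bubble slide of Lauda (\cite{L}). The use of an anti-involution for
the second triangle identity is taken from \cite{Kas}. What we add is
the description in Lemma~\ref{lem:series} and the direct argument with
the element $w$.

\medskip
Sections 2 and 3 fix the notation and state the theorem
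(Theorem~\ref{th:main}). Section 4 reduces it to the identities
\eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III}, which are checked in
Section 5.

\section{The Khovanov-Lauda-Rouquier algebra}

\subsection{Cartan data}
We work in the setting of \cite{KK,Kas}. Fix a symmetrizable generalized
Cartan matrix $(a_{ij})_{i,j\in I}$ with $I$ finite, a weight lattice
$P$, simple roots $\al_i\in P$ and simple coroots $h_i\in\Hom(P,\Z)$
with $\langle h_i,\al_j\rangle=a_{ij}$. Put $(\al_i|\al_j)=d_ia_{ij}$,
where the positive integers $d_i$ make this symmetric. We write
$Q^+=\bigoplus_i\Z_{\ge0}\al_i$. For $\beta\in Q^+$ of height $n$, let
$I^\beta$ be the set of $\nu\in I^n$ with
$\al_{\nu_1}+\cdots+\al_{\nu_n}=\beta$.

\subsection{Generators and relations}
Let $\cor$ be a commutative ring graded by $\Z_{\ge0}$. Choose
polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)\in\cor[u,v]$ with $Q_{ii}=0$. For
$i\ne j$ we require that the coefficient of $u^pv^q$ in $Q_{ij}$ have
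degree $-2(\al_i|\al_j)-p(\al_i|\al_i)-q(\al_j|\al_j)$, and that the
coefficient of $u^{-a_{ij}}$ be invertible.

\begin{Def}[\cite{KL09,KL11,R08}]
For $\beta\in Q^+$ of height $n$, the $\cor$-algebra $R(\beta)$ is
generated by orthogonal idempotents $e(\nu)$ $(\nu\in I^\beta)$ with
sum $1$, by elements $x_1,\dots,x_n$ which commute with each other and
with the $e(\nu)$, and by $\tau_1,\dots,\tau_{n-1}$, subject to
\begin{gather*}
\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad
\tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
\tau_k^2e(\nu)=Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
(\tau_kx_l-x_{s_k(l)}\tau_k)e(\nu)
=\delta_{\nu_k,\nu_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\nu),\\
\begin{aligned}
&(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)\\
&\qquad=\delta_{\nu_k,\nu_{k+2}}
\frac{Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})
-Q_{\nu_k,\nu_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}\,e(\nu).
\end{aligned}
\end{gather*}
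Here $s_k$ is the transposition $(k,k+1)$.
\end{Def}

After multiplication by an $e(\nu)$ whose entries in the positions
involved are all equal, these give the \emph{nil Hecke relations}
\begin{equation}\label{eq:nil}
\begin{gathered}
\tau_kx_{k+1}-x_k\tau_k=1=x_{k+1}\tau_k-\tau_kx_k,\\
\tau_k^2=0,\qquad
\tau_k\tau_{k+1}\tau_k=\tau_{k+1}\tau_k\tau_{k+1}.
\end{gathered}
\end{equation}
Let $\psi$ be the anti-involution of $R(\beta)$ which is the identity on
the generators. For $i\in I$ and $r\ge1$, put
$e(\beta,i^r)=\sum_{\nu\in I^\beta}e(\nu,i,\dots,i)\in R(\beta+r\al_i)$.

\section{The cyclotomic Khovanov-Lauda-Rouquier algebras}

\subsection{Restriction and induction}
Fix a dominant weight $\Lambda\in P$. For each $j\in I$ fix a monic
polynomial $a_j^\Lambda(u)\in\cor[u]$ of degree
$\langle h_j,\Lambda\rangle$, homogeneous when $u$ is given degree
$(\al_j|\al_j)$. The algebra $\RL(\beta)$ is the quotient of $R(\beta)$
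by the two-sided ideal generated by the elements
$a^\Lambda_{\nu_1}(x_1)e(\nu)$, and $\RL(0)=\cor$. It inherits $\psi$.
As in \cite{Kas}, modules are ungraded left modules.

From now on $i\in I$ is fixed, and for $\beta\in Q^+$ of height $n$ we
put
\[
\ell=\langle h_i,\Lambda-\beta\rangle.
\]
Replacing $\beta$ by $\beta+\al_i$ replaces $(n,\ell)$ by
$(n+1,\ell-2)$.

Appending $i$ to each $\nu$ gives a homomorphism
\[
\RL(\beta)\to e(\beta,i)\RL(\beta+\al_i)e(\beta,i)
\]
which commutes with $\psi$. We use the same letter for an element and
its image. By the defining relations,
\begin{equation}\label{eq:comm}
\text{$x_{n+1}e(\beta,i)$ and $\tau_{n+1}e(\beta,i^2)$ commute with
$\RL(\beta)$.}
\end{equation}
The functors $\E$ and $\F$ between $\Mod(\RL(\beta+\al_i))$ and
$\Mod(\RL(\beta))$ are
\[
\E N=e(\beta,i)N,\qquad
\F M=\RL(\beta+\al_i)e(\beta,i)\otimes_{\RL(\beta)}M.
\]

\subsection{The second adjunction}
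For an $\RL(\beta)$-module $N$ we have
\begin{align*}
\F\E N&=\RL(\beta)e(\beta-\al_i,i)\otimes_{\RL(\beta-\al_i)}
e(\beta-\al_i,i)N,\\
\E\F N&=e(\beta,i)\RL(\beta+\al_i)e(\beta,i)\otimes_{\RL(\beta)}N,
\end{align*}
where $\F\E N=0$ if $\beta-\al_i\notin Q^+$. For $k\ge0$ there are
homomorphisms, natural in $N$,
\begin{alignat*}{2}
\sigma&\colon\F\E N\to\E\F N,&\qquad a\otimes m&\mapsto a\tau_n\otimes m,\\
\eps_k&\colon\F\E N\to N,& a\otimes m&\mapsto ax_n^km,\\
\eta_k&\colon N\to\E\F N,& m&\mapsto x_{n+1}^k\otimes m.
\end{alignat*}
Here and below we omit idempotents which are determined by the context.
Thus $\tau_n$ means $\tau_ne(\beta-\al_i,i^2)$, and $x_{n+1}^k$ means
$x_{n+1}^ke(\beta,i)$. We quote the following result in the explicit
form recalled in \cite[\S3.2]{Kas}.

\begin{Thm}[{\cite[Theorem~5.2]{KK}}]\label{th:KK}
The following map $\rho$ is an isomorphism:
\begin{alignat*}{2}
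(\sigma,\eta_0,\dots,\eta_{\ell-1})&\colon
\F\E N\oplus N^{\oplus\ell}\to\E\F N&\qquad&\text{if $\ell\ge0$,}\\
{}^t(\sigma,\eps_0,\dots,\eps_{-\ell-1})&\colon
\F\E N\to\E\F N\oplus N^{\oplus(-\ell)}&&\text{if $\ell\le0$.}
\end{alignat*}
\end{Thm}

Hence the conditions below determine natural homomorphisms
$\heta\colon N\to\F\E N$ and $\heps\colon\E\F N\to N$. They are the
definitions of \cite[\S3.2]{Kas}, written on elements.
\begin{enumerate}[(a)]
\item If $\ell\ge0$, then $\heta(m)$ is the unique $z$ such that
\[
\sigma(z)+\eta_\ell(m)\in\sum_{0\le k<\ell}\eta_k(N).
\]
\item If $\ell<0$, then $\heta(m)$ is the unique $z$ such that
$\sigma(z)=0$, $\eps_k(z)=0$ for $0\le k<-\ell-1$, and
$\eps_{-\ell-1}(z)=m$.
\item If $\ell>0$, then
$\heps\bigl(\sigma(z)+\sum_{0\le k<\ell}\eta_k(m_k)\bigr)=m_{\ell-1}$.
\item If $\ell\le0$, then $\heps(\sigma(z))=\eps_{-\ell}(z)$ for every
$z$ such that $\eps_k(z)=0$ for $0\le k<-\ell$.
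\end{enumerate}

\begin{Thm}[{\cite[Theorem~3.5]{Kas}}]\label{th:main}
Both compositions
\[
\E\xrightarrow{\ \E\heta\ }\E\F\E\xrightarrow{\ \heps\E\ }\E,
\qquad
\F\xrightarrow{\ \heta\F\ }\F\E\F\xrightarrow{\ \F\heps\ }\F
\]
are identities. Thus $\E$ is left adjoint to $\F$, with unit $\heta$ and
counit $\heps$.
\end{Thm}

\section{Proof of Theorem \ref{th:main}}

\subsection{Laurent series}
For a module $N$, let $N((u^{-1}))$ consist of the series
$G=\sum_kG_ku^k$ with $G_k\in N$ and $G_k=0$ for $k\gg0$. Put
\[
G_-=\sum_{k<0}G_ku^k,\qquad \Res G=G_{-1}.
\]
The notation $G=mu^d+\cdots$ means that $G_d=m$ and that $G_k=0$ for
$k>d$. We write
\[
X_k=(u-x_k)^{-1}=\sum_{r\ge0}x_k^ru^{-r-1}.
\]
For an $\RL(\beta)$-module $N$, $z\in\F\E N$ and $G\in N((u^{-1}))$, put
\[
\eps[z]=\sum_{k\ge0}\eps_k(z)u^{-k-1},\qquad
\eta[G]=\sum_{k\ge0}\eta_k(G_k).
\]
In other words, $\eps[a\otimes m]=aX_nm$ and
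$\eta[G]=\Res(X_{n+1}\otimes G)$.

\begin{Lem}\label{lem:series}
Let $N$ be an $\RL(\beta)$-module, $m\in N$ and $z\in\F\E N$.
\begin{enumerate}[\rm(i)]
\item We have $z=\heta(m)$ if and only if there is a series
$G=mu^\ell+\cdots$ such that $\eps[z]=G_-$ and $\sigma(z)+\eta[G]=0$.
\item If $G=mu^{\ell-1}+\cdots$ and $\eps[z]=G_-$, then
$\heps(\sigma(z)+\eta[G])=m$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) If $\ell\ge0$, the first equation only prescribes $G_-$, which does
not enter $\eta[G]$, and the second equation is condition (a). If
$\ell<0$, then $G=G_-$ and $\eta[G]=0$. So the requirement is that
$\sigma(z)=0$ and $\eps[z]=mu^\ell+\cdots$, which is condition (b).

(ii) If $\ell>0$, this is (c). If $\ell\le0$, then $\eta[G]=0$ and
$\eps[z]=mu^{\ell-1}+\cdots$, so (d) applies.
\end{proof}

\subsection{The first composition}\label{ss:first}
Put
\[
B=\RL(\beta),\qquad C=\RL(\beta+\al_i),\qquad e=e(\beta,i),\qquad
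X=X_{n+1}e.
\]
For a $C$-module $N$, every element of $\E N=eN$ is the image of $e$
under a homomorphism $C\to N$. By naturality it is therefore enough to
show that
\begin{equation}\label{eq:goal}
\heps\bigl(\heta(e)\bigr)=e,
\end{equation}
where $\heta$ is taken on the $C$-module $C$ and $\heps$ on the
$B$-module $eC$.

Apply Lemma~\ref{lem:series}\,(i) to $1\in B$, and write
$\heta(1)=\sum_ja_j\otimes b_j\in\F\E B$. We get a series
$G=u^\ell+\cdots\in B((u^{-1}))$ such that
\begin{equation}\label{eq:hyp}
\sum_ja_jX_nb_j=G_-,\qquad \sum_ja_j\tau_nb_j=-\Res(XG),
\end{equation}
the second equation holding in $eCe$. If $\beta-\al_i\notin Q^+$, all
sums over $j$ are empty. Now regard $G$ as a series with coefficients
in $eC$, and define
\begin{align*}
v&=-\sum_ja_j\otimes\tau_nb_j\ \in\F\E(eC),\\
w&=\sigma(v)+\eta[XG]
=-\sum_ja_j\tau_n\otimes\tau_nb_j+\sum_{k\ge0}x_{n+1}^k\otimes(XG)_k .
\end{align*}
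The element $w$ lies in $\E\F(eC)=eCe\otimes_BeC$, which is a direct
summand of $Ce\otimes_BeC=\F\E C$. In Section~\ref{sec:three} we check
that
\begin{align}
\eps[v]&=(XG)_-,\label{eq:I}\\
\eps[w]&=(X^2G)_-,\label{eq:II}\\
\sigma(w)+\eta[X^2G]&=0.\label{eq:III}
\end{align}
The first identity refers to the $B$-module $eC$, and the other two to
the $C$-module $C$.

Since $XG=eu^{\ell-1}+\cdots$, Lemma~\ref{lem:series}\,(ii) and
\eqref{eq:I} give $\heps(w)=e$. Since $X^2G=eu^{\ell-2}+\cdots$,
Lemma~\ref{lem:series}\,(i) for $\beta+\al_i$, together with
\eqref{eq:II} and \eqref{eq:III}, gives $w=\heta(e)$. This proves
\eqref{eq:goal}.

\subsection{The second composition}
Let $t\colon eCe\to B$ be $\heps$ on the module $B$. On the module $C$,
write $\heta(1)=\sum_rc_r\otimes c'_r\in Ce\otimes_BeC$. By naturality,
$\heps(c\otimes m)=t(c)m$ on every $B$-module, and
$\heta(m)=\sum_rc_r\otimes c'_rm$ on every $C$-module. As $\heta$ is
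$C$-linear, \eqref{eq:goal} says that
\begin{equation}\label{eq:dual}
\sum_rt(ec_r)\,c'_r=e.
\end{equation}

Let $\psi$ act on $\F\E B$ by
$a\otimes b\mapsto\psi(b)\otimes\psi(a)$. For the module $B$, the maps
$\sigma$, $\eps_k$ and $\eta_k$ are $a\otimes b\mapsto a\tau_nb$,
$a\otimes b\mapsto ax_n^kb$ and $b\mapsto x_{n+1}^kb=bx_{n+1}^k$. They
all commute with $\psi$, and the same holds with $C$ in place of $B$.
So conditions (a)--(d) show that $t\psi=\psi t$ and that
$\sum_r\psi(c'_r)\otimes\psi(c_r)=\sum_rc_r\otimes c'_r$. Applying
$\psi$ to \eqref{eq:dual}, we get
\[
e=\sum_r\psi(c'_r)\,t\bigl(\psi(c_r)e\bigr)=\sum_rc_r\,t(c'_re).
\]
For a $B$-module $M$ and $m\in M$, the composition
$\F\heps\circ\heta\F$ sends $e\otimes m$ to
$\sum_rc_rt(c'_re)\otimes m=e\otimes m$. These elements generate $\F M$,
so the composition is the identity.

\section{Proof of the three identities}\label{sec:three}

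\subsection{Two formulas}
We keep the notation of \S\,\ref{ss:first}. For every
$H\in eC((u^{-1}))$ we have
\begin{equation}\label{eq:div}
(XH)_-=X\bigl(H_-+\Res(XH)\bigr).
\end{equation}
Indeed, the negative part of $H=(u-x_{n+1})XH$ is
\[
H_-=(u-x_{n+1})(XH)_--\Res(XH).
\]

Next, the first line of \eqref{eq:nil} can be written as
\[
(u-x_k)\tau_k-\tau_k(u-x_{k+1})=1=\tau_k(u-x_k)-(u-x_{k+1})\tau_k .
\]
Multiplying by the inverses of the linear factors, we obtain
\begin{equation}\label{eq:X}
\tau_kX_{k+1}-X_k\tau_k=X_kX_{k+1}=X_{k+1}\tau_k-\tau_kX_k .
\end{equation}
We use this only where the entries in positions $k$ and $k+1$ are
equal to $i$.

\subsection{Proof of \eqref{eq:I}}
By \eqref{eq:comm}, $X$ commutes with the $a_j$, the $b_j$ and
$\Res(XG)=\sum_{k\ge0}x_{n+1}^kG_k$. Using \eqref{eq:X},
\eqref{eq:hyp} and \eqref{eq:div} in turn, we get
\begin{align*}
\eps[v]=-\sum_ja_jX_n\tau_nb_j
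&=\sum_ja_j(X_nX-\tau_nX)b_j\\
&=X\bigl(G_-+\Res(XG)\bigr)=(XG)_- .
\end{align*}

\subsection{Proof of \eqref{eq:II}}
By \eqref{eq:X} and $\tau_n^2=0$ we have $\tau_nX\tau_n=XX_n\tau_n$.
Hence
\begin{align*}
\eps[w]&=-\sum_ja_j\tau_nX\tau_nb_j+\sum_{k\ge0}x_{n+1}^kX\,(XG)_k\\
&=X\bigl(\eps[v]+\Res(X^2G)\bigr).
\end{align*}
By \eqref{eq:I}, and by \eqref{eq:div} with $H=XG$, this equals
$(X^2G)_-$.

\subsection{Proof of \eqref{eq:III}}
We compute in $e(\beta,i^2)\RL(\beta+2\al_i)e(\beta,i^2)$ and write
$\tau=\tau_{n+1}$. By \eqref{eq:comm}, $\tau$ commutes with the $a_j$,
the $b_j$ and $G$. The braid relation in \eqref{eq:nil} and
\eqref{eq:hyp} give
\[
-\sum_ja_j\tau_n\tau\tau_nb_j
=-\tau\Bigl(\sum_ja_j\tau_nb_j\Bigr)\tau
=\Res(\tau X\tau\,G).
\]
Therefore
\[
\sigma(w)=\Res\bigl((\tau X\tau+X\tau X)\,G\bigr).
\]
By \eqref{eq:X} we have $\tau X=X_{n+2}\tau-X_{n+2}X$. Since
$\tau^2=0$, it follows that
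\[
\tau X\tau+X\tau X
=-X_{n+2}X\tau+\bigl(X_{n+2}X\tau-X_{n+2}X^2\bigr)=-X_{n+2}X^2 .
\]
Thus $\sigma(w)=-\Res(X_{n+2}X^2G)=-\eta[X^2G]$. This finishes the proof
of Theorem~\ref{th:main}.\qed

\begin{Rem}
For $\beta=0$ we have $C=\cor[x_1]/(a_i^\Lambda(x_1))$, and we may take
$G=a_i^\Lambda(u)$. Then $w$ is the B\'ezoutian
$\bigl(a_i^\Lambda(y)-a_i^\Lambda(y')\bigr)/(y-y')$, evaluated at
$y=x_1\otimes1$ and $y'=1\otimes x_1$. In this case \eqref{eq:goal} is
the classical duality for the quotient by a monic polynomial.
\end{Rem}

\end{document}
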